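\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheoremstyle{slanted}{\medskipamount}{\medskipamount}{\slshape}{}{\bfseries}{}{.5em}{}
\theoremstyle{slanted}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\proofname}{\upshape\bfseries Proof}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Braided Tensor $C^*$--Categories Arising from Asymptotic Abelianness}
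\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine which braided tensor $C^*$--categories arise from
bi--asymptopias. They are characterized by a closure condition that does
not involve the braiding, and include all those with conjugates and
irreducible unit. We also obtain the braiding under strictly weaker
hypotheses and show that, when there are countably many classes of objects,
it classifies the path--components of bi--asymptopias.
\end{abstract}

\section{Introduction}

The statistics of a superselection charge is found by moving charges apart
and comparing the two orders in which they can then be composed. For
strictly localized charges, local commutativity turns this comparison into a
symmetry \cite{DHR} or, in low dimensions, a braiding \cite{FRS} for a
category of endomorphisms of the observable algebra.

Buchholz, Doplicher, Morchio, Roberts and Strocchi \cite{BDMRS} showed that
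the argument survives without any net of local algebras. They assign to each
endomorphism two families of sequences of charge transporters, which are
compatible with products and make the tensor product of intertwiners
asymptotically Abelian. Their main result, \cite[Theorem 8]{BDMRS}, is that
such a \emph{bi--asymptopia} determines a braiding. It has since been applied
to anyons in quantum spin systems \cite{CNN}. They also asked when a
braiding arises in this way, and left undecided whether the braiding
distinguishes the path--components of the set of bi--asymptopias.

There are related results in two neighbouring settings. C.\ Jones \cite{CJ}
realized the Drinfeld centre of any unitary fusion category by localized
bimodules over a spin chain. This accounts for all unitary braided fusion
categories as full subcategories. Chen, Jones and Penneys \cite{CJP},
extending the invariant $\kappa$ of V.\ Jones \cite{VJ}, constructed a
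braiding on the approximately inner and centrally trivial endofunctors of a
$W^*$--category. Among the categories so obtained from II$_1$ factors are the
centres of fusion categories \cite{CJP} and the duals of finite groups
\cite{Ch}. If one disregards the braiding and asymptotic innerness, categories
with conjugates and irreducible unit are known to act on factors \cite{GY}
and, in the countable case, on the Cuntz algebra $\cO_2$ \cite{Ki}.

Our main result, Theorem \ref{main}, is a complete converse to
\cite[Theorem 8]{BDMRS}. A braided tensor $C^*$--category arises from a
bi--asymptopia if and only if it is \emph{closed}. Roughly, this means that
an arrow acting trivially on the first and on the last of three tensor
factors comes from the middle one. A stronger form of the condition
characterizes the categories that arise on simple $C^*$--algebras. We assume
neither conjugates, nor an irreducible unit, nor any finiteness or
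countability. Every braided category with conjugates and irreducible unit
satisfies both conditions, and it arises on $\cO_2$ if it has countably many
classes of objects. As in \cite{BDMRS}, the categories are realized as full
subcategories of endomorphisms; we do not claim that they exhaust the sectors
of a local net.

We begin in Section 2 with the direct theorem. Compatibility with products
can be omitted from its hypotheses, and asymptotic Abelianness is needed only
for identity arrows. Alternatively, one of the two families of sequences can
be omitted. In Section 3 we suppose that there are countably many classes of
objects. We then decide which braidings arise on a given algebra and show
that they correspond bijectively to the path--components, so that the
sufficient condition for a symmetry in \cite[Theorem 9]{BDMRS} is also
necessary. In Section 4 we show that every braiding of a category of
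injective endomorphisms comes from a bi--asymptopia once the algebra is
enlarged, and that this can be done without changing the intertwiners. The
main theorem is proved in Section 5. The examples of Section 6 show that the
hypotheses of Section 2 are strictly weaker than those of \cite{BDMRS}, that
countability cannot be dropped in Section 3, and that closedness is not
automatic.

\section{Braiding from Implementing Sequences}

Let $\cA$ be a unital $C^*$--algebra and $\Delta$ a semigroup of unital
endomorphisms containing the identity $\iota$. Let $\cT$ be the full
subcategory of $\End\cA$ with objects $\Delta$. Thus $(\rho,\sigma)$ consists
of the $R\in\cA$ with $R\rho(x)=\sigma(x)R$ for $x\in\cA$, and
$R\times S=R\rho(S)$. Braidings are always unitary. A braiding is therefore a
family of unitaries $\eps(\rho,\sigma)\in(\rho\sigma,\sigma\rho)$ such that,
for $R\in(\rho,\rho')$ and $S\in(\sigma,\sigma')$,
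\begin{align}
\eps(\rho,\sigma')\rho(S)&=S\,\eps(\rho,\sigma), &
\eps(\rho,\sigma\tau)&=\sigma(\eps(\rho,\tau))\,\eps(\rho,\sigma),\label{B1}\\
\eps(\rho',\sigma)R&=\sigma(R)\,\eps(\rho,\sigma), &
\eps(\rho\tau,\sigma)&=\eps(\rho,\sigma)\,\rho(\eps(\tau,\sigma)).\label{B2}
\end{align}
Note that (\ref{B2}) is (\ref{B1}) for
$\eps^{-1}(\rho,\sigma)\doteq\eps(\sigma,\rho)^*$. All limits are taken in
norm, and a \emph{class} of objects is a unitary equivalence class.

A sequence $U=(U_n)$ of unitaries of $\cA$ \emph{implements} $\rho$ if
$U_n^*xU_n\to\rho(x)$ for each $x\in\cA$. Equivalently,
$\rho_n\doteq\Ad U_n\circ\rho$ tends pointwise to $\iota$. We call $U$ a
\emph{transporter} of $\rho$ if in addition every $\rho_n$ lies in $\Delta$.
If $U$ and $U'$ implement $\rho$ and $\rho'$, then
$U\times U'\doteq(U_n\rho(U'_n))$ implements $\rho\rho'$, the associated
endomorphisms being $\rho_n\rho'_n$.

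A \emph{bi--asymptopia} $(\cU,\cV)$ assigns to each $\rho\in\Delta$ non--empty
sets $\cU_\rho$, $\cV_\rho$ of transporters, closed under taking subsequences,
with the following two properties. First, $\cU_\rho\times\cU_{\rho'}$ meets
$\cU_{\rho\rho'}$, and likewise for $\cV$. Secondly,
\begin{equation}\label{AA}
(U'_nRU_n^*)\times(V'_nSV_n^*)-(V'_nSV_n^*)\times(U'_nRU_n^*)\to0
\end{equation}
whenever $R\in(\rho,\rho')$, $S\in(\sigma,\sigma')$, $U\in\cU_\rho$,
$U'\in\cU_{\rho'}$, $V\in\cV_\sigma$ and $V'\in\cV_{\sigma'}$. In
\cite{BDMRS} sequences are taken modulo null sequences, which affects none of
the conditions considered here. The braiding of \cite[Theorem 8]{BDMRS} is the
limit of
\begin{equation}\label{X}
X_{nm}\doteq(V_m\times U_n)^*(U_n\times V_m)=\sigma(U_n)^*V_m^*U_n\rho(V_m).
\end{equation}
For any sequences $U$ and $V$ implementing $\rho$ and $\sigma$ we have
$U_n\rho(V_m)=\rho_n(V_m)U_n$ and $V_m\sigma(U_n)=\sigma_m(U_n)V_m$. Hence,
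with the other index held fixed,
\begin{equation}\label{iter}
\lim_n\big(X_{nm}-\sigma(U_n)^*U_n\big)=0,\qquad
\lim_m\big(X_{nm}-V_m^*\rho(V_m)\big)=0 .
\end{equation}
This suggests studying
$$c_U(\sigma)\doteq\lim_n\sigma(U_n)^*U_n$$
by itself. The corresponding limit for von Neumann algebras is the one used in
\cite{VJ,CJP}.

\begin{lemma}\label{half}
Let $U$ implement $\rho$. The $\sigma\in\Delta$ for which $c_U(\sigma)$ exists
form a semigroup. On it, $c_U(\sigma)$ is a unitary in
$(\rho\sigma,\sigma\rho)$ and satisfies (\ref{B1}) in place of
$\eps(\rho,\sigma)$. If $c_{U'}(\sigma)$ exists as well, then
$c_{U\times U'}(\sigma)=c_U(\sigma)\rho(c_{U'}(\sigma))$.
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to a null sequence, so that
$U_n\rho(x)\approx xU_n$. For $x\in\cA$ and $S\in(\sigma,\sigma')$,
\begin{gather*}
\sigma(U_n)^*U_n\,\rho\sigma(x)\approx\sigma(U_n^*x)U_n\approx
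\sigma\rho(x)\,\sigma(U_n)^*U_n,\\
\sigma'(U_n)^*U_n\,\rho(S)\approx\sigma'(U_n)^*SU_n=S\,\sigma(U_n)^*U_n,\\
\sigma\tau(U_n)^*U_n=\sigma\big(\tau(U_n)^*U_n\big)\,\sigma(U_n)^*U_n .
\end{gather*}
This proves the first two assertions. The last follows from
$$\sigma\rho(U'_n)^*\sigma(U_n)^*U_n\rho(U'_n)\approx
\sigma\rho(U'_n)^*c_U(\sigma)\rho(U'_n)
=c_U(\sigma)\,\rho\big(\sigma(U'_n)^*U'_n\big).$$
\end{proof}

Each family of sequences thus supplies half of the axioms of a braiding, and
it is enough that the two halves agree on generators.

\begin{theorem}\label{two}
Let $\Delta_0$ generate $\Delta$ as a semigroup with unit. Suppose that each
$\rho\in\Delta_0$ has implementing sequences $U^\rho$ and $V^\rho$ such that,
for $\rho,\sigma\in\Delta_0$,
\begin{equation}\label{weak}
\sigma(U^\rho_n)^*U^\rho_n-V^{\sigma*}_m\rho(V^\sigma_m)\to0
\qquad(n,m\to\infty).
\end{equation}
Then $\cT$ has a unique braiding with
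$\eps(\rho,\sigma)=c_{U^\rho}(\sigma)=c_{V^\sigma}(\rho)^*$ for
$\rho,\sigma\in\Delta_0$.
\end{theorem}

\begin{proof}
By (\ref{weak}) both sequences are Cauchy and have the same limit. For a word
$v$ in $\Delta_0$, let $[v]\in\Delta$ be its product and let $U^v$, $V^v$ be
the corresponding $\times$--products. By Lemma \ref{half}, the functions
$c_{U^v}([w])$ and $c_{V^w}([v])^*$ are defined on all pairs of words and obey
the product rules of both (\ref{B1}) and (\ref{B2}). They agree on pairs of
letters and hence everywhere. The first expression depends on $w$ only
through $[w]$ and is natural in $[w]$. The second has the same properties with
respect to $v$. Their common value is therefore a braiding, and uniqueness
follows from the product rules.
\end{proof}

To see that this contains \cite[Theorem 8]{BDMRS}, take $U\in\cU_\rho$ and
$V\in\cV_\sigma$ from a bi--asymptopia. Then
$$\|X_{nm}-X_{n'm'}\|=\|(U_{n'}U_n^*)\times(V_{m'}V_m^*)-
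(V_{m'}V_m^*)\times(U_{n'}U_n^*)\|.$$
Applying (\ref{AA}) to arbitrary subsequences, with $R=1_\rho$ and
$S=1_\sigma$, we find that $X_{nm}$ converges as $n,m\to\infty$. By
(\ref{iter}), both terms in (\ref{weak}) converge to its limit. Neither
products nor other intertwiners have been used. We also see that $\cU$ alone
determines the braiding, which leads to the following one--sided version.

\begin{theorem}\label{one}
Let each $\rho\in\Delta$ have an implementing sequence $U^\rho$. The limits
$c_{U^\rho}(\sigma)$ exist and form a braiding if and only if, for every
$\sigma\in\Delta$, one has $\sigma(Y)-Y\to0$ as $m,n\to\infty$ for
$$Y=U^{\rho'}_mRU^{\rho*}_n,\quad R\in(\rho,\rho'),\qquad\text{and for}\qquad
Y=U^{\rho\rho'}_n(U^\rho_n\times U^{\rho'}_n)^* .$$
\end{theorem}

\begin{proof}
For unitaries $u,u'$ and $R\in\cA$,
$$\|\sigma(u'Ru^*)-u'Ru^*\|=\|\sigma(R)\,\sigma(u)^*u-\sigma(u')^*u'\,R\|.$$
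So the first condition with $R=1_\rho$ says that $c_{U^\rho}(\sigma)$ exists,
and for general $R$ it is the first identity of (\ref{B2}). By Lemma
\ref{half}, the second condition is the second identity of (\ref{B2}), and
(\ref{B1}) holds automatically.
\end{proof}

\section{Path--Components of Bi--Asymptopias}

Call a braiding $\eps$ of $\cT$ \emph{approximable} if each $\rho$ has a
transporter $U$ with $c_U=\eps(\rho,\cdot)$. We have just seen that $\eps$ and
$\eps^{-1}$ are approximable when $\eps$ comes from a bi--asymptopia. To go
back, we must pass from iterated limits to a double limit.

Fix a braiding $\eps$. For transporters $U$ of $\rho$ and $V$ of $\sigma$,
naturality gives
\begin{equation}\label{perp}
\|X_{nm}-\eps(\rho,\sigma)\|=\|\eps(\rho_n,\sigma_m)-1\| .
\end{equation}
We write $U\perp V$ if this tends to zero as $n,m\to\infty$. In a
bi--asymptopia with braiding $\eps$, this relation holds for all $U$ from
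$\cU$ and $V$ from $\cV$. For a set $\cX$ of transporters, let $\overline\cX$
be its closure under subsequences, $\times$--products and composition on the
right with unitary arrows. The next lemma is in substance
\cite[Theorem 10]{BDMRS}.

\begin{lemma}\label{closure}
Suppose that $\cX$ and $\cY$ each contain a transporter of some object in
every class, and that $U\perp V$ for all $U\in\cX$, $V\in\cY$. Then
$(\overline\cX,\overline\cY)$ is a bi--asymptopia with braiding $\eps$.
\end{lemma}

\begin{proof}
The relation $\perp$ passes to subsequences and depends only on $(\rho_n)$ and
$(\sigma_m)$. It passes to products by (\ref{B1}) and (\ref{B2}). So it holds
between $\overline\cX$ and $\overline\cY$. With $R_n=U'_nRU_n^*$ and
$S_n=V'_nSV_n^*$, condition (\ref{AA}) follows from
$\eps(\rho'_n,\sigma'_n)(R_n\times S_n)=(S_n\times R_n)\eps(\rho_n,\sigma_n)$.
The braiding is $\eps$ by (\ref{perp}).
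\end{proof}

\begin{lemma}\label{interlace}
For $k\in\NN$, let $U^k$ and $V^k$ be transporters of objects $\rho^{(k)}$ and
$\sigma^{(k)}$, with $c_{U^k}=\eps(\rho^{(k)},\cdot)$ and
$c_{V^k}=\eps^{-1}(\sigma^{(k)},\cdot)$. After passing to subsequences,
$U^k\perp V^l$ for all $k,l$.
\end{lemma}

\begin{proof}
Let $\delta^{kl}(n,m)$ be the quantity (\ref{perp}) for $U^k$ and $V^l$. By
(\ref{iter}) it tends to zero in either variable when the other is fixed.
Choose $n_1<m_1<n_2<m_2<\dots$ successively, taking $n_i$ so large that
$\delta^{kl}(n_i,m_j)<1/i$ for $j<i$ and $k,l\le i$, and $m_j$ so large that
$\delta^{kl}(n_i,m_j)<1/j$ for $i,k,l\le j$. Then
$\delta^{kl}(n_i,m_j)\to0$ as $i,j\to\infty$.
\end{proof}

As in \cite{BDMRS}, two bi--asymptopias lie in the same \emph{path--component}
if they are joined by a finite chain of inclusions, in either direction.

\begin{theorem}\label{components}
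Suppose that $\cT$ has countably many classes of objects. Assigning to a
bi--asymptopia its braiding gives a bijection from the set of
path--components onto the set of braidings $\eps$ for which $\eps$ and
$\eps^{-1}$ are approximable. In particular, $(\cU,\cV)$ yields a symmetry if
and only if it lies in the path--component of $(\cV,\cU)$.
\end{theorem}

\begin{proof}
An inclusion does not change the braiding, so the map is well defined. It is
onto by Lemmas \ref{interlace} and \ref{closure}, applied to a set of
representatives of the classes.

Let $(\cU,\cV)$ and $(\cU',\cV')$ have the same braiding. For each
representative pick one transporter from each of the four families. Lemma
\ref{interlace} yields sets of subsequences $\cX\subset\cU$,
$\cX'\subset\cU'$, $\cY\subset\cV$, $\cY'\subset\cV'$ with $U\perp V$ for all
$U\in\cX\cup\cX'$ and $V\in\cY\cup\cY'$. By Lemma \ref{closure},
$$(\cU,\cV)\subset(\overline\cU,\overline\cV)\supset
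(\overline\cX,\overline\cY)\subset
(\overline{\cX\cup\cX'},\overline{\cY\cup\cY'})$$
is a chain of bi--asymptopias. There is a similar chain from $(\cU',\cV')$ with
the same end. The last assertion holds because $(\cV,\cU)$ has braiding
$\eps^{-1}$.
\end{proof}

\section{Enlarging the Algebra}

We now allow the algebra to vary. From here on $\cT$ is a small strict tensor
$C^*$--category with unit $\iota$ and without zero objects, and
$(\rho,\sigma)$ denotes its spaces of arrows. An \emph{action} of $\cT$ on a
unital $C^*$--algebra $\cB$ is a strict tensor $^*$--functor into the category
of unital endomorphisms of $\cB$. We omit the functor from the notation and
write $(\rho,\sigma)_\cB$ for the space of all intertwiners in $\cB$. The
action is \emph{faithful} if it is isometric on arrows and all the
endomorphisms are injective.

We shall adjoin implementing unitaries one at a time by taking crossed
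products. The formula that extends the other endomorphisms is the one
familiar from $\alpha$--induction \cite{LRe}. A second unitary is adjoined at
each step to remove unwanted intertwiners. Fix $\lambda\in\TT$, not a root of
unity.

\begin{lemma}\label{adjoin}
Let $\cT$ act faithfully on $\cB$, let $\rho$ be an object and $\eps$ a
braiding. Let $\cB^+$ be the universal unital $C^*$--algebra generated by
$\cB$ and unitaries $U,W$ with
$$U^*bU=\rho(b),\qquad Wb=bW\quad(b\in\cB),\qquad WUW^*=\lambda U.$$
Then $\cB\subset\cB^+$, and the action extends to a faithful action on $\cB^+$
by
$$\sigma(U)=U\eps(\rho,\sigma)^*,\qquad\sigma(W)=W.$$
If $\cB$ is separable, nuclear or simple, then so is $\cB^+$.
\end{lemma}

\begin{proof}
Let $\tilde\cB\supset\cB$ be the inductive limit of
$\cB\xrightarrow{\rho}\cB\xrightarrow{\rho}\cdots$, on which $\rho$ becomes an
automorphism. Comparing universal properties gives
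$\cB^+=(\tilde\cB\otimes C(\TT))\rtimes\ZZ$, where $W$ generates $C(\TT)$ and
$\tilde\cB$ is the closure of the increasing union of the $U^k\cB U^{-k}$.
This proves that $\cB\subset\cB^+$, and that separability and nuclearity are
inherited. The torus $\TT^2$ acts by scaling $U$ and $W$, with fixed--point
algebra $\tilde\cB$.

A non--zero closed ideal is invariant under $\Ad W$, hence under the circle
scaling $U$. By averaging, it meets $\tilde\cB\otimes C(\TT)$ in a non--zero
ideal invariant under $\Ad U$. If $\cB$ is simple then so is $\tilde\cB$, and
this ideal corresponds to an open subset of $\TT$ invariant under rotation by
$\lambda$. So it contains $1$, and $\cB^+$ is simple.

Since $\eps(\rho,\sigma)\in(\rho\sigma,\sigma\rho)$, the elements $\sigma(b)$,
$U\eps(\rho,\sigma)^*$ and $W$ satisfy the defining relations. Thus $\sigma$
extends to $\cB^+$. The extension commutes with $\TT^2$. It is isometric on
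each $U^k\cB U^{-k}$, because $U^{-k}\sigma(U^k)$ is a unitary of $\cB$. Hence
it is injective. Finally, (\ref{B1}) gives
\begin{gather*}
\sigma(\tau(U))=U\eps(\rho,\sigma)^*\sigma(\eps(\rho,\tau))^*
=U\eps(\rho,\sigma\tau)^*,\\
S\sigma(U)=U\rho(S)\eps(\rho,\sigma)^*=U\eps(\rho,\sigma')^*S=\sigma'(U)S
\end{gather*}
for $S\in(\sigma,\sigma')$, so the extensions form an action.
\end{proof}

\begin{theorem}\label{enlarge}
Let $\cT$ act faithfully on $\cB$. Let $\Lambda$ be a set of representatives
of the classes of objects and $\cE$ a set of braidings closed under
$\eps\mapsto\eps^{-1}$. The action extends faithfully to a unital
$C^*$--algebra $\cA\supset\cB$ with the following properties.
\begin{itemize}
\item[(a)] For each $\eps\in\cE$, the objects $\rho\in\Lambda$ have
implementing sequences $U^\rho$, $V^\rho$ in $\cA$ such that
$(V^\sigma_m\times U^\rho_n)^*(U^\rho_n\times V^\sigma_m)=\eps(\rho,\sigma)$
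for all $\rho,\sigma\in\Lambda$ and all $n,m$.
\item[(b)] Every $R\in(\sigma,\sigma')_\cA$ lies in $\cB$ and satisfies
$\eps(\rho,\sigma')\rho(R)=R\,\eps(\rho,\sigma)$ for all objects $\rho$ and all
$\eps\in\cE$.
\item[(c)] If $\cB$ is nuclear or simple, so is $\cA$. If $\cB$ is separable
and $\Lambda$ and $\cE$ are countable, $\cA$ is separable.
\end{itemize}
\end{theorem}

\begin{proof}
Well--order $I=\NN\times\Lambda\times\cE$ so that the first coordinate is
non--decreasing. For $i=(n,\rho_i,\eps_i)$, adjoin unitaries $U_i,W_i$ by Lemma
\ref{adjoin}, using $\rho_i$ and $\eps_i$, to the $C^*$--algebra generated by
$\cB$ and the unitaries with smaller index. Let $\cA$ be the inductive limit.
Then (c) is clear.

For (a), put $U^\rho_n=U_{(2n,\rho,\eps)}$ and
$V^\sigma_m=U_{(2m+1,\sigma,\eps^{-1})}$. The indices are cofinal in $I$, so
these sequences implement $\rho$ and $\sigma$ on $\cA$. Write $U=U^\rho_n$ and
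$V=V^\sigma_m$. If $V$ was adjoined before $U$, then $U\rho(V)=VU$ and
(\ref{X}) equals $\sigma(U)^*U=\eps(\rho,\sigma)$. Otherwise $V\sigma(U)=UV$
and (\ref{X}) equals $V^*\rho(V)=\eps(\rho,\sigma)$.

For (b), we first describe $\cA$ more explicitly. For $i<j$ we have
$$U_iU_j=U_j\rho_j(U_i)=U_jU_i\,\eps_i(\rho_i,\rho_j)^* .$$
Call a finite product $M$ of the $U_i$, without adjoints, a monomial. Then
$M^*\cB M\subset\cB$. Reordering the factors of $M$, or applying an object
$\sigma$ to it, multiplies $M$ on the right by a unitary of $\cB$.
Consequently $M\cB M^*$ depends only on the multiplicities of the factors and
increases with them. Each $W_i$ commutes with $\cB$, with every $W_j$, and with
$U_j$ for $j\ne i$. It follows that the elements $MbM'^*w$ span a dense
$^*$--subalgebra, where $M,M'$ are monomials, $b\in\cB$, and $w$ lies in the
group generated by the $W_i$.

The compact group $(\TT^2)^I$ acts on $\cA$, fixing $\cB$ and scaling the
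$U_i$ and $W_i$. Indeed, at each stage such an automorphism commutes with the
action of $\cT$ and fixes the arrows, so it extends to the next stage. The
Fourier components of an intertwiner are thus intertwiners, and the
intertwiner lies in their closed linear span. So we may assume that
$R\in(\sigma,\sigma')_\cA$ is non--zero and homogeneous.

As $\sigma(W_i)=\sigma'(W_i)=W_i$, the element $R$ commutes with $W_i$. It
therefore has degree zero in every $U_i$. Hence there is a $w=\prod_iW_i^{k_i}$
such that $R$ lies in the closure of the directed union of the spaces
$M\cB M^*w=M\cB wM^*$. The relation $R\sigma(M)=\sigma'(M)R$ shows that
$M^*RM=u'Ru^*$ for unitaries $u,u'\in\cB$. Thus
$$\dist(R,\cB w)=\dist(M^*RM,\cB w)=\dist(R,M\cB wM^*)$$
for every $M$, and so $R=R_0w$ with $R_0\in\cB$. For $i=(n,\rho,\eps)$ the same
relation reads
$$\lambda^{k_i}\rho(R_0)w=U_i^*RU_i=\eps(\rho,\sigma')^*R\,\eps(\rho,\sigma).$$
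The right side is non--zero and independent of $n$, while $k_i=0$ for large
$n$. So all $k_i$ vanish. This proves (b) for $\rho\in\Lambda$, and (\ref{B2})
carries the identity over to equivalent objects.
\end{proof}

Given an action on $\cA$, let $\Delta_\cA$ be the semigroup of all
$\Ad u\circ\rho$, with $u\in\cA$ unitary and $\rho$ an object. Every sequence
implementing an element of $\Delta_\cA$ is a transporter. If the action is
faithful and $(\rho,\sigma)_\cA=(\rho,\sigma)$ for all objects, then $\cT$ is
equivalent to the full subcategory of $\End\cA$ with objects $\Delta_\cA$, and
we identify the braidings of the two categories. In this situation part (a)
and Lemma \ref{closure} provide a bi--asymptopia for each $\eps\in\cE$. By part
(b), the situation occurs whenever $\cT$ was already full in $\End\cB$.

\begin{corollary}\label{all}
Let $\cT$ be a full tensor subcategory of $\End\cB$ whose objects are unital and
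injective. The endomorphisms extend to a $C^*$--algebra $\cA\supset\cB$, with
the same intertwiners, in such a way that every braiding of $\cT$ comes from a
bi--asymptopia for $\Delta_\cA$.
\end{corollary}

\section{The Categories that Arise}

We say that $(\cT,\eps)$ \emph{arises on} $\cA$ if it is unitarily equivalent,
as a braided tensor category, to a full tensor subcategory of $\End\cA$ with
the braiding of a bi--asymptopia.

Let $\cQ$ be either the set of identity arrows of $\cT$, or the set of all
positive elements of norm one in the algebras $(\alpha,\alpha)$. Consider
objects $\rho,\sigma$ and sequences
$$Q_n\in(\alpha_n,\alpha_n)\cap\cQ,\qquad R_n\in(\rho\alpha_n,\sigma\alpha_n),
\qquad S_n\in(\alpha_n\rho,\alpha_n\sigma)$$
such that
\begin{equation}\label{descent}
\|Q_m\times R_n-S_m\times Q_n\|\to0\qquad(m,n\to\infty).
\end{equation}
Suppose that for all such data there is exactly one $T\in(\rho,\sigma)$ with
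$$\|R_n-T\times Q_n\|\to0.$$
We then call $\cT$ \emph{closed} for the first choice of $\cQ$ and
\emph{strongly closed} for the second. Both properties are invariant under
unitary tensor equivalence.

\begin{theorem}\label{main}
For a tensor $C^*$--category $\cT$ with a braiding $\eps$, the following are
equivalent.
\begin{itemize}
\item[(a)] $(\cT,\eps)$ arises on a unital $C^*$--algebra.
\item[(b)] $\cT$ is equivalent to a full tensor category of injective unital
endomorphisms of a unital $C^*$--algebra.
\item[(c)] $\cT$ is closed.
\end{itemize}
They remain equivalent if the algebras in (a) and (b) are required to be simple
and $\cT$ in (c) to be strongly closed. In both versions the algebra in (a) may
be chosen separable if $\cT$ has countably many classes of objects and
separable spaces of arrows.
\end{theorem}

We treat the two versions together, calling the second the simple case. An
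endomorphism with an implementing sequence is isometric, so (a) implies (b).

We shall twice use that replacing $\cA$ by $\cA\otimes\cO_2$ and $\rho$ by
$\rho\otimes\mathrm{id}$ creates no new intertwiners. Indeed, an intertwiner
commutes with $1\otimes\cO_2$. Its slices by functionals on $\cA$ are therefore
scalars, and it lies in $\cA\otimes1$.

\begin{lemma}\label{necessary}
In Theorem \ref{main}, (b) implies (c).
\end{lemma}

\begin{proof}
Let $\cT$ be full in $\End\cA$. In the simple case we tensor with $\cO_2$, so
that $\cA$ is purely infinite and simple \cite[Section 4.1]{Ro}. For each
positive $Q\in\cA$ of norm one there are then isometries $v$ with $\|Qv-v\|$
arbitrarily small. For $T\in(\rho,\sigma)$ we have
$\sigma(v)^*T\rho(Q)\rho(v)=T\rho(v^*Qv)$, so $\|T\rho(Q)\|=\|T\|$. Hence, in
both cases,
\begin{equation}\label{cross}
\|T\times Q\|=\|T\|,\qquad\|Q\alpha(x)\|=\|x\|
\end{equation}
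for $Q\in(\alpha,\alpha)\cap\cQ$ and $x\in\cA$. For the second identity use
$\|Q\alpha(x)\|^2=\|Q^2\alpha(x^*x)\|$. The first gives the uniqueness of $T$.

Assume (\ref{descent}). Fixing one index and using (\ref{cross}) shows that
$(R_n)$ and $(S_n)$ are bounded. Choose isometries with $Q_nv_n-v_n\to0$,
taking $v_n=1$ if $Q_n=1$, and put $T_n=\sigma(v_n)^*R_n\rho(v_n)$. Multiplying
(\ref{descent}) by $\alpha_m\sigma(v_n)^*$ on the left and $\alpha_m\rho(v_n)$
on the right gives
$$\|Q_m\alpha_m(T_n)-S_m\|\to0 .$$
By (\ref{cross}), $T_n$ converges to some $T\in\cA$, and
$Q_m\alpha_m(T)-S_m\to0$. Since the $S_m$ are intertwiners,
$Q_m\alpha_m(T\rho(x)-\sigma(x)T)\to0$ for each $x$. Thus $T\in(\rho,\sigma)$.
Finally,
$\|R_n-T\times Q_n\|=\|Q_m\times R_n-Q_m\times T\times Q_n\|\to0$.
\end{proof}

For the remaining implication we assume (c). If $Q\in\cQ$ and $Q\times R=0$,
then $R\times Q=0$ by the braiding. The uniqueness of $T$, for $R_n=S_n=0$ and
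$Q_n=Q$, gives $R=0$. It follows that
\begin{equation}\label{norm}
\|Q\times R\|=\|R\times Q\|=\|R\|,\qquad Q\in\cQ .
\end{equation}
For identity arrows this holds because injective $^*$--homomorphisms are
isometric. In the simple case let $\|R\|=1$. Then $f(Q)\times f(R^*R)\neq0$ for
every continuous $f:[0,1]\to[0,1]$ with $f(1)=1$. So $(1,1)$ lies in the joint
spectrum of $Q\times1$ and $1\times R^*R$, which gives (\ref{norm}). In
particular, $\cQ$ is closed under $\times$.

We replace $\cT$ by the equivalent category whose objects are the words in a
set of representatives of the classes, the arrows between two words being
those between their products. The objects now form a free monoid. Our first
action is obtained by identifying $R$ with $R\times1_\beta$, as in \cite{DR}.

A \emph{representation} of $\cT$ is a $^*$--functor to Hilbert spaces, with no
condition on tensor products. A state $\varphi$ of $(\alpha,\alpha)$ has a GNS
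representation $\pi_\varphi$, in which $\pi_\varphi(\gamma)$ is the completion
of $(\alpha,\gamma)$ for the scalar product $\varphi(R^*\circ S)$ \cite{GLR}.
Any unit vector in a representation generates a copy of some $\pi_\varphi$. So
every representation is a direct sum of these.

\begin{lemma}\label{start}
$\cT$ has an action that is isometric on arrows, on an algebra generated by
the arrows.
\end{lemma}

\begin{proof}
Take the universal unital $C^*$--algebra generated by the arrows, subject to
the linear structure, composition and adjoints of $\cT$ and to the relations
$1_\rho=1$ and $R\times1_\beta=R$. The assignment $\rho(S)\doteq1_\rho\times S$
respects these relations. For $R\in(\rho,\sigma)$ we have
$R\rho(S)=R\times S=\sigma(S)R$, so this is an action. It remains to realize
the relations isometrically on a Hilbert space.

Let $\Pi$ be the sum of $\kappa$ copies of every $\pi_\varphi$, where $\kappa$
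is an infinite cardinal. For a letter $s$, let $\Pi^s$ be the representation
$R\mapsto\Pi(R\times1_s)$. By (\ref{norm}), every state of
$(\alpha,\alpha)\cong(\alpha,\alpha)\times1_s$ extends to
$(\alpha s,\alpha s)$. So $\Pi^s$ contains every $\pi_\varphi$. If $\kappa$ is
large enough, then for every $s$ the representation $\Pi^s$ contains a copy of
$\Pi$ whose complement is a sum of at most $\kappa$ GNS representations. Hence
there are unitaries $\theta_{s,w}:\Pi(ws)\to\Pi(w)$, natural in $w$. Define
$t_w:\Pi(w)\to\Pi(\iota)$ by $t_\iota=1$ and $t_{ws}=t_w\theta_{s,w}$. The
operators $t_{w'}\Pi(R)t_w^*$, for $R\in(w,w')$, satisfy the relations and have
norm $\|R\|$.
\end{proof}

Call an action on $\cB$ \emph{regular} if it is isometric on arrows and
$\|Q\alpha(x)\|=\|x\|$ for all $Q\in(\alpha,\alpha)\cap\cQ$ and $x\in\cB$.
Regular actions are faithful.

\begin{lemma}\label{reduce}
Let $\cT$ act on $\cB$, isometrically on arrows. Then
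$$p(x)\doteq\inf\{\|Q\alpha(x)\|:\ \alpha\text{ an object},\
Q\in(\alpha,\alpha)\cap\cQ\}$$
is a $C^*$--seminorm, and the action induces a regular action on
$\cB^r\doteq\cB/\ker p$.
\end{lemma}

\begin{proof}
Put $p_Q(x)=\|Q\alpha(x)\|$. Since
$(Q\times Q')\alpha\alpha'(x)=Q\alpha(Q'\alpha'(x))$, we have
$p_{Q\times Q'}\le p_{Q'}$. Conjugation by $\eps(\alpha,\alpha')$ gives
$p_{Q\times Q'}=p_{Q'\times Q}$. The seminorms $p_Q$ are thus directed
downwards, and $p$ is a seminorm. As $Q$ commutes with $\alpha(\cB)$,
$$p_{Q^2}(xy)\le p_Q(x)p_Q(y),\qquad p_{Q^2}(x^*x)=p_Q(x)^2.$$
Squaring is a bijection of $\cQ$, so $p$ is a $C^*$--seminorm. Moreover
$p(Q\alpha(x))=\inf_{Q'}p_{Q'\times Q}(x)=p(x)$, and $p(R)=\|R\|$ for arrows by
(\ref{norm}).
\end{proof}

The next step restricts the intertwiners and, in the simple case, removes
ideals.

\begin{lemma}\label{generic}
$\cT$ has a regular action on an algebra $\cB_\infty$ such that every
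$R\in(\rho,\sigma)_{\cB_\infty}$ satisfies
$$d(R)\doteq\inf\{\dist(Q\alpha(R),(\alpha\rho,\alpha\sigma)):\
\alpha\text{ an object},\ Q\in(\alpha,\alpha)\cap\cQ\}=0 .$$
In the simple case $\cB_\infty$ is simple. Under the countability hypotheses of
Theorem \ref{main} it is separable.
\end{lemma}

\begin{proof}
Suppose given a regular action on $\cB$. In the simple case let $D$ be a dense
set of positive elements of norm one in $\cB$, countable if $\cB$ is
separable. Otherwise let $D$ be empty. Let $\hat\cB$ be the universal unital
$C^*$--algebra generated by $\cB$, projections $P_\gamma$ and isometries
$v^x_\gamma$, for objects $\gamma$ and $x\in D$, subject to
$$RP_\gamma=P_{\gamma'}R,\qquad Rv^x_\gamma=v^x_{\gamma'}R
\quad\big(R\in(\gamma,\gamma')\big),\qquad\gamma(x)v^x_\gamma=v^x_\gamma .$$
The formulae $\rho(P_\gamma)=P_{\rho\gamma}$ and
$\rho(v^x_\gamma)=v^x_{\rho\gamma}$ respect these relations. They extend the
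action to $\hat\cB$, as one sees by applying the relations to
$R\times1_\gamma=R$.

Let $\cB$ act on $\cH$ by $\kappa$ copies of its universal representation, with
$\kappa$ large. We claim that the $v^x_\gamma$ can be realized on $\cH$. The
arrows define a representation $\gamma\mapsto\cH$ of $\cT$, which is a sum of at
most $\kappa$ GNS representations. The spaces $\ker(1-\gamma(x))\subset\cH$
form a subrepresentation, and the $v^x_\gamma$ amount to an embedding of the
whole representation into it. Now $\alpha(x)$ commutes with $(\alpha,\alpha)$,
and regularity gives $\|R\alpha(x)^k\|=\|R\|$ for $R\in(\alpha,\alpha)$ and all
$k$. Hence $(\alpha,\alpha)$ embeds in the quotient of
$C^*((\alpha,\alpha),\alpha(x))$ by the ideal generated by $1-\alpha(x)$. Every
state $\varphi$ of $(\alpha,\alpha)$ therefore extends to a state of $\cB$
taking the value $1$ at $\alpha(x)$. So the subrepresentation contains the sum
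of $\kappa$ copies of every $\pi_\varphi$, and the claim follows. Taking
$P_\gamma=0$, we see that $\cB\subset\hat\cB$.

Next we show that, in $\hat\cB$,
\begin{equation}\label{distance}
\|yP_\gamma-P_{\gamma'}y\|\ge\dist(y,(\gamma,\gamma')),\qquad y\in\cB .
\end{equation}
If the distance is positive, the Hahn--Banach theorem provides unit vectors
$\xi,\eta\in\cH$ such that $\eta\perp(\gamma,\gamma')\xi$ and
$\langle\eta,y\xi\rangle$ equals the distance. Represent each $P_\beta$ by the
projection onto the closure of $(\gamma,\beta)\xi$. These projections satisfy
the relations, and $P_\gamma\xi=\xi$, $P_{\gamma'}\eta=0$. This proves
(\ref{distance}).

Since the action on $\cB$ is regular, $\cB$ embeds in $\hat\cB^r$. An element
$Q\in(\alpha,\alpha)$ commutes with $P_{\alpha\sigma}$. So (\ref{distance})
gives, for $y\in\cB$,
\begin{equation}\label{dy}
p(yP_\rho-P_\sigma y)=
\inf_Q\|Q\alpha(y)P_{\alpha\rho}-P_{\alpha\sigma}Q\alpha(y)\|\ge d(y).
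\end{equation}

Start from the regular action on an algebra $\cB_0$ provided by Lemmas
\ref{start} and \ref{reduce}. Put $\cB_{k+1}=\hat\cB_k^r$ and let $\cB_\infty$
be the inductive limit. The action on it is regular, and the assertion about
separability is clear. Let $R\in(\rho,\sigma)_{\cB_\infty}$ and take
$y\in\cB_k$ with $\|R-y\|<\delta$. The projections adjoined in $\cB_{k+1}$
satisfy $RP_\rho=R\rho(P_\iota)=\sigma(P_\iota)R=P_\sigma R$. By (\ref{dy}),
$d(y)\le2\delta$, and so $d(R)\le3\delta$. Hence $d(R)=0$.

In the simple case, a non--zero closed ideal of $\cB_\infty$ contains a positive
element $y$ of norm one in some $\cB_k$. Take $x$ in the corresponding set $D$
with $\|x-y\|<1$. Then $\|v_\iota^{x*}yv^x_\iota-1\|<1$, so the ideal contains
$1$.
\end{proof}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{main}]
It remains to deduce (a) from (c). Apply Theorem \ref{enlarge} to $\cB_\infty$
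with $\cE=\{\eps,\eps^{-1}\}$. The resulting algebra $\cA$ is simple or
separable when required. By the remarks before Corollary \ref{all}, it suffices
to show that every $R\in(\rho,\sigma)_\cA$ is an arrow of $\cT$.

By Theorem \ref{enlarge}(b), $R\in\cB_\infty$ and, for $Q\in(\alpha,\alpha)$,
\begin{equation}\label{flip}
\eps(\alpha,\sigma)\,Q\alpha(R)\,\eps(\alpha,\rho)^*
=R\,\eps(\alpha,\rho)Q\eps(\alpha,\rho)^*=R\rho(Q).
\end{equation}
Lemma \ref{generic} provides $Q_n\in(\alpha_n,\alpha_n)\cap\cQ$ and
$S_n\in(\alpha_n\rho,\alpha_n\sigma)$ such that
$\delta_n\doteq\|Q_n\alpha_n(R)-S_n\|\to0$. Put
$$R_n\doteq\eps(\alpha_n,\sigma)\circ S_n\circ\eps(\alpha_n,\rho)^*
\in(\rho\alpha_n,\sigma\alpha_n).$$
By (\ref{flip}), $\|R_n-R\rho(Q_n)\|=\delta_n$. The element
$Q_m\alpha_m(R\rho(Q_n))$ is therefore within $\delta_n$ of $Q_m\times R_n$ and
within $\delta_m$ of $S_m\times Q_n$. So (\ref{descent}) holds, and there is a
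$T\in(\rho,\sigma)$ with $(R-T)\rho(Q_n)\to0$. Applying (\ref{flip}) to $R-T$ and
using regularity,
$$\|R-T\|=\|Q_n\alpha_n(R-T)\|=\|(R-T)\rho(Q_n)\|\to0 .$$
Thus $R=T$.
\end{proof}

For the categories describing sectors with finite statistics, the condition
imposes no restriction.

\begin{corollary}\label{rigid}
Every braided tensor $C^*$--category with conjugates and irreducible unit arises
on a simple unital $C^*$--algebra. If it has countably many classes of objects,
it arises on $\cO_2$.
\end{corollary}

\begin{proof}
We show that $\cT$ is strongly closed. Let $Q\in(\alpha,\alpha)$ be positive of
norm one. This algebra is finite--dimensional \cite{LRo}, so $Q$ has a non--zero
spectral projection $E$ for the eigenvalue $1$. Let
$r\in(\iota,\bar\alpha\alpha)$ be part of a solution of the conjugate equations.
Then $(1_{\bar\alpha}\times E)\circ r\ne0$, and a multiple $Y$ of it is an
isometry with $(1_{\bar\alpha}\times Q)\circ Y=Y$. The contractions
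$$\Phi_Q(Z)\doteq(Y^*\times1_{\gamma'})\circ(1_{\bar\alpha}\times Z)\circ
(Y\times1_\gamma),\qquad Z\in(\alpha\gamma,\alpha\gamma'),$$
satisfy $\Phi_Q(Q\times R)=R$ and $\Phi_Q(S\times Q')=\Phi_Q(S)\times Q'$. The
first identity and the braiding give (\ref{norm}), hence the uniqueness of
$T$. Given (\ref{descent}), put $T_m=\Phi_{Q_m}(S_m)$. Applying $\Phi_{Q_m}$
yields $\|R_n-T_m\times Q_n\|\to0$. By (\ref{norm}) the $T_m$ converge, and
their limit is the required arrow.

For the second assertion we use Kitamura's theorem \cite{Ki} that every
countable unitary tensor category acts outerly on $\cO_2$, that is, admits a
fully faithful unitary tensor functor into the correspondences over $\cO_2$.
Apply it to the completion of $\cT$ under direct sums and subobjects. A
correspondence over $\cO_2$ with a conjugate is finitely generated and
projective as a right module, and all non--zero modules of this kind are
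isomorphic to $\cO_2$. So $\cT$ is equivalent to a full tensor category of unital
endomorphisms of $\cO_2$. By Theorem \ref{enlarge}, $(\cT,\eps)$ arises on a
separable, simple, unital, nuclear algebra $\cA$. It then also arises on
$\cA\otimes\cO_2$, which for such an algebra is isomorphic to $\cO_2$ \cite{KP}.
\end{proof}

\section{Examples}

We conclude with three examples that mark the limits of these results.

\medskip\noindent
{\bf A symmetric category that does not arise.} Take as objects the integers
$n\ge0$ under addition. Let $(m,n)=0$ for $m\ne n$, let $(n,n)=M_2(\CC)^{\otimes n}$
for $n\ne1$, and let $(1,1)=\CC1\subset M_2(\CC)$. The usual tensor product and the
permutations of factors make this a symmetric tensor $C^*$--category with
irreducible unit. Take $\rho=\sigma=\alpha_n=1$, $Q_n=1$, $R_n=x\otimes1$ and
$S_n=1\otimes x$, where $x\in M_2(\CC)$ is not a scalar. The difference in
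(\ref{descent}) vanishes, but there is no $T$. By Theorem \ref{main}, the
category arises on no $C^*$--algebra.

\medskip\noindent
{\bf A braiding that is approximable from one side only.} The asymmetry in this
example is modelled on Connes' factors not anti--isomorphic to themselves
\cite{Co,VJ}. Let $\cA_0$ be the reduced $C^*$--algebra of the free group $F$ on
$a,b,c$. Let $\alpha$ be the automorphism that fixes $b$ and $c$ and sends $a$ to
$\lambda a$. Define $\cA_n=\cA_{n-1}\rtimes\ZZ$ by adjoining a unitary $u_n$ with
$u_n^*xu_n=\alpha(x)$ for $x\in\cA_{n-1}$, and extend $\alpha$ by
$\alpha(u_n)=\lambda u_n$. The inductive limit $\cA$ is separable. It has a
faithful $\alpha$--invariant trace for which the elements
$g\,u_1^{d_1}u_2^{d_2}\cdots$, $g\in F$, form an orthonormal basis. Let $\Delta$
consist of the inner perturbations of the powers of $\alpha$.

Let $L$ be the $\|\cdot\|_2$--closed span of the basis elements with $g=1$.
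Conjugation by $\langle b,c\rangle$ fixes $L$ pointwise and permutes the
remaining basis elements with cyclic stabilizers. As $\langle b,c\rangle$ is not
amenable, $L^\perp$ has no almost invariant vectors. So a bounded sequence that
asymptotically commutes with $b$ and $c$ approaches $L$ in $\|\cdot\|_2$. On $L$ we
have $\alpha=\Ad a$. Hence $\|\alpha(x_n)-x_n\|_2\to0$ for every bounded central
sequence $(x_n)$.

An intertwiner $R\in(\alpha^k,\alpha^l)$ commutes with $b$ and $c$, so it lies in
$L$. Testing it on $a$ and $u_n$ shows that each monomial occurring in $R$
satisfies
$$\sum_md_m=k-l,\qquad\sum_{m<n}d_m-\sum_{m>n}d_m=l-k\quad\text{for all }n .$$
Taking $n$ large gives $k=l$. A least $n$ with $d_n\ne0$ would then violate the
second equation. So $(\alpha^k,\alpha^l)=\delta_{kl}\CC$, and
$\eps(\alpha^k,\alpha^l)=\lambda^{-kl}$ extends to a braiding for $\Delta$. It is
approximable, using the transporter $(u_n^kw^*)$ for $\Ad w\circ\alpha^k$. Thus the
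conditions of Theorem \ref{one} are satisfied.

If $U$ is any sequence implementing $\alpha$, then $(U_nu_n^*)$ is central, and so
$\alpha(U_n)^*U_n\to\bar\lambda$ in $\|\cdot\|_2$. Every approximable braiding $\eps'$
therefore has $\eps'(\alpha,\alpha)=\bar\lambda$. As $\lambda$ is not real, its inverse
is not approximable. In particular, $\Delta$ has no bi--asymptopia.

\medskip\noindent
{\bf Uncountably many classes.} Let $\cI$ be either the family of all infinite
subsets of $\ZZ$, or the family of subsets unbounded in both directions. For
$k\in\ZZ$ let $F_k$ be the free group on symbols $s_{I,k}$, one for each $I\in\cI$
containing $k$. Put $\Gamma=\bigoplus_kF_k$. Let $q$ be the homomorphism from $\Gamma$
to the free Abelian group on $\cI$ with $q(s_{I,k})=[I]$, and let $G=\ker q$. We take
$\cA=C^*_r(G)$ and $\Delta=\Gamma$, acting by conjugation.

Each $[F_k,F_k]$ lies in $G$, so every element $\ne1$ of $\Gamma$ has infinitely many
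conjugates under $G$. Hence $(\gamma,\delta)=\CC\,\delta\gamma^{-1}$ if
$q(\gamma)=q(\delta)$, and $(\gamma,\delta)=0$ otherwise. The commutators
$\eps(\gamma,\delta)=\delta\gamma\delta^{-1}\gamma^{-1}$ form a symmetry, and any other
braiding differs from it by phases. Two non--commuting elements of $[F_k,F_k]$ have
trivial joint centralizer in $F_k$. So a transporter of $\gamma$ is given, up to
phases, by a sequence $\gamma_n\in G\gamma$ such that each coordinate $\gamma_n(k)$ is
eventually $1$. Such sequences exist because every $I\in\cI$ is infinite. They
eventually commute with any given $\delta$, so any choice of them satisfies
(\ref{weak}). In a bi--asymptopia, on the other hand, (\ref{perp}) shows that sequences
$(\gamma_n)$ from $\cU$ and $(\delta_m)$ from $\cV$ must satisfy
$\gamma_n\delta_m=\delta_m\gamma_n$ for all large $n$ and $m$.

Fix $\gamma\notin G$ and a bi--asymptopia. Let $(\gamma_n)$ and $(\gamma'_n)$ come from
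$\cU_\gamma$, and let $K\subset\ZZ$ be the union of the supports of all their terms.
This is an infinite set. We claim that only countably many $I\in\cI$ are contained in
$K$.

Otherwise, choose $I\subset K$ whose symbols occur in no $\gamma_n$ or $\gamma'_n$, and
choose $(\delta_m)$ from $\cV$ with $q(\delta_m)=[I]$. There are $k_m\in I$ such that
$s_{I,k_m}$ has non--zero exponent sum in $\delta_m(k_m)$, and $|k_m|\to\infty$. Since
$k_m\in K$, there are $n_m\to\infty$ such that $\gamma_{n_m}(k_m)$ or
$\gamma'_{n_m}(k_m)$ is non--trivial. This element does not involve $s_{I,k_m}$.
Commuting elements of a free group are powers of a common element, so it cannot
commute with $\delta_m(k_m)$. This contradiction proves the claim.

For the first choice of $\cI$, every infinite $K$ violates the claim. So there is no
bi--asymptopia, although Theorem \ref{two} applies and $\eps=\eps^{-1}$ is
approximable.

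For the second choice, the claim says that $K$ is bounded on one side. In any
bi--asymptopia, therefore, either every member of $\cU_\gamma$ has supports tending to
$+\infty$, or every member has supports tending to $-\infty$. This alternative is
constant on path--components. The transporters supported on the positive and on the
negative integers form a bi--asymptopia $(\cU,\cV)$ whose braiding is the symmetry
$\eps$. Yet $(\cU,\cV)$ and $(\cV,\cU)$ lie in different path--components. Thus the map
in Theorem \ref{components} can fail to be surjective, and can fail to be injective,
when there are continuum many classes.

\end{document}
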